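# Normalizable States in SUSY Cosmological Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we study the normalizable states of the supersymmetric FRW model with $n$ complex scalar supermultiplets. We treat all fermion sectors and integrate the norm over the scalar fields as well as the scale factor. With symmetric ordering, the known bosonic wave function is never normalizable in supergravity models with $n\ge2$ and a non-negative potential. For confining Kähler functions, the number of normalizable states modulo null ones is bounded by Betti numbers of the Kähler manifold, and the bound is attained. For all but countably many values of the coupling $\alpha$, the bound also holds with the null states included. We construct exact states at exceptional values. One of them belongs to a supergravity model with a non-negative potential and supersymmetry broken at zero vacuum energy.

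## 1. Introduction

Supersymmetry replaces the Wheeler–DeWitt equation of a minisuperspace model by first-order constraints, some of whose solutions can be written in closed form [1,2]. An FRW model with $n$ complex scalar supermultiplets and local conformal time supersymmetry was constructed in [3]. It depends on a Kähler function $G$ and a parameter $\alpha$, and for $\alpha=1$ its scalar potential is that of $N=1$ supergravity. Aceves de la Cruz, Rosales, Tkach and Torres [4] found a solution of its constraints without fermions. They normalized it in the scale factor, with the scalar fields frozen at a vacuum with broken supersymmetry. For one real field the same solution was normalized in both variables in [5], and it is the solution retained in the later works [6].

These works keep a single component of the wave function. The sectors of intermediate fermion number, however, contain infinitely many formal solutions, governed by hyperbolic equations [7,8] (see [9] for the Bianchi IX model). To our knowledge it has not been determined which of them are normalizable in the present model.

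We will consider all $2^{2n+1}$ components, with no field frozen. We give a necessary and sufficient condition for the solution of [4] to be normalizable in the flat model, and a sum rule that excludes non-negative potentials. We then bound the number of normalizable states in the other sectors. For $k=0$ and the ordering that reproduces the wave function of [4], we obtain uniqueness for an arbitrary complete Kähler model. Uniqueness holds modulo null states for every $\alpha$, and without qualification for all but countably many $\alpha$. New exact solutions show that neither qualification can be dropped.

Our method uses the description of fermionic states by differential forms [7,10] and turns $\alpha$ into the eigenvalue of a bounded self-adjoint operator. The cosmological constant was treated as an eigenvalue for separable bosonic models in [11], and an operator of the same type governs inertial waves in rotating fluids [12]. We also use the cutoff argument of [13], the integration by parts with a Kähler potential of [14], and weighted Hodge theory in the spirit of [15]. The estimates we need are proved below.

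## 2. Supersymmetric FRW model and its quantum constraints

We put $\hbar=c=8\pi G_N=1$ and take $k=0$ or $1$. The superfield action of [3] is

$$
\int\Big\{-3\,\mathbb N^{-1}\mathbb R\,D_{\bar\eta}\mathbb R\,D_\eta\mathbb R+\frac{\mathbb N^{-1}\mathbb R^3}{2\alpha}G_{\bar AB}\big[D_{\bar\eta}\bar Z^{\bar A}D_\eta Z^B+D_{\bar\eta}Z^BD_\eta\bar Z^{\bar A}\big]-W\Big\}\,d\eta\,d\bar\eta\,dt, \tag{1}
$$

where $W$ is the superfield extension of

$$
W=2R^3e^{G/2}-3\sqrt k\,R^2 . \tag{2}
$$

Here $\alpha>0$ and $G=\alpha(K+\log|g|^2)$, with $K$ the Kähler potential and $g\not\equiv0$ the superpotential. Thus our $G$ is $\alpha$ times that of [3], and $\alpha=1$ gives the action of [4]. When $\alpha$ is varied, $G$ is held fixed.

The scalar fields take values in a connected manifold $M$ of complex dimension $n$. Throughout, the metric $G_{A\bar B}$ is smooth and **complete**. The function $e^{G/2}$ is continuous and vanishes only at the zeros of $g$. We call $G$ *regular* if there are no such zeros.

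The action (1) is a supersymmetric sigma model with superpotential $W$ and metric

$$
\gamma=-6R\,dR^2+\frac{2R^3}{\alpha}G_{A\bar B}dz^Ad\bar z^{\bar B}=\frac83e^{2\tau}\Big(-d\tau^2+\frac h\alpha\Big), \tag{3}
$$

where $\tau=\frac32\log R$ and $h=\frac34G_{A\bar B}dz^Ad\bar z^{\bar B}$. Its potential is

$$
\tfrac12\gamma^{ij}W_iW_j=-3kR+6\sqrt k\,R^2e^{G/2}+R^3V,\qquad V=e^G(\alpha\,G^AG_A-3). \tag{4}
$$

We use the standard quantization of such a model [7,10]. A state with $p$ fermions, $0\le p\le 2n+1$, is a $p$-form $\Psi$ on $\mathbb R\times M$. Up to constant factors,

$$
\bar S=e^{-W+q\tau}\,d\,e^{W-q\tau},\qquad S=e^{W-q\tau}\,\delta_\gamma\,e^{-W+q\tau},\qquad 2H=\{S,\bar S\}, \tag{5}
$$

where $\delta_\gamma$ is the codifferential of $\gamma$. The real number $q$ describes the ordering of the cubic fermion terms that contain the superpartner of $R$. The symmetric ordering is $q=0$.

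The constraints $S\Psi=\bar S\Psi=0$ imply $H\Psi=0$ and do not mix different values of $p$. The $U(1)$ constraint selects one value of $p$, which depends on an additive constant that the superalgebra does not fix. We therefore examine every $p$.

Let us write

$$
\Psi=e^{-W+q\tau}\omega,\qquad \omega=d\tau\wedge a+b,\qquad w=W-\nu_p\tau,\qquad \nu_p=n+\tfrac12+q-p, \tag{6}
$$

where $a$ and $b$ are $\tau$-dependent forms on $M$. On $p$-forms, the conformal factor in (3) multiplies the Hodge operator by a constant times $e^{(2n+1-2p)\tau}$. Hence the constraints become

$$
\dot b=da,\qquad db=0,\qquad \partial_\tau(e^{-2w}a)+\alpha\,\delta(e^{-2w}b)=0,\qquad \delta(e^{-2w}a)=0 . \tag{7}
$$

Here $d$ and its adjoint $\delta$ act on $(M,h)$. The first two equations say that $\omega$ is closed.

The column $\psi$ of [4] consists of the orthonormal components of $\Psi$ multiplied by $R^{3n/2}$. It is integrated with the measure $R^{1/2}dR\,dv$, where $dv$ is the invariant volume of $M$. For forms on $\mathbb R\times M$ we define

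$$
\langle\sigma,\sigma'\rangle=\int e^{-2w}\,(\bar\sigma\cdot\sigma')\,d\tau\,dv,\qquad \|\sigma\|^2=\langle\sigma,\sigma\rangle, \tag{8}
$$

with indices contracted by the positive metric $d\tau^2+h$. The integral of $\psi^\dagger\psi$ is then proportional to $\|a\|^2+\alpha\|b\|^2$. The indefinite product of [4], for which $S$ and $\bar S$ are conjugate, is proportional to

$$
[\omega,\omega']=\alpha\langle b,b'\rangle-\langle a,a'\rangle . \tag{9}
$$

A solution is *normalizable* if $\|\omega\|<\infty$, that is, if all its components are square integrable. It is *null* if, in addition, its product (9) with every normalizable solution vanishes.

The last two equations of (7) are equivalent to

$$
[\omega,dU]=0\quad\text{for all smooth $(p-1)$-forms $U$ of compact support.} \tag{10}
$$

We understand the constraints in this weak sense, which is also meaningful at the zeros of $g$.

Finally, let $\varphi=G/4$, $\Omega=i\partial\bar\partial G$ and $Y=\nabla\varphi=\frac23(G^A\partial_A+G^{\bar A}\partial_{\bar A})$. Since $\iota_Y\Omega=\frac{2i}3(\bar\partial G-\partial G)$, we have, away from the zeros of $g$,

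$$
|Y|^2=\tfrac13G^AG_A,\qquad \mathcal L_Y\Omega=\tfrac43\Omega,\qquad \operatorname{div}Y=\tfrac{4n}3 . \tag{11}
$$

## 3. Wave function of the Universe without fermions

For $p=2n+1$, equations (7) give $a=Ce^{2w}dv$. This is not normalizable unless $C=0$, because $w\to+\infty$ as $\tau\to+\infty$ wherever $g\ne0$.

For $p=0$ they give a constant $\omega$, so that

$$
\psi=C\,R^{3(2\nu_0-1)/4}\exp\big(-2R^3e^{G/2}+3\sqrt k\,R^2\big). \tag{12}
$$

For $\nu_0=1$ this is the wave function of [4], with its factor $R^{3/4}$. The symmetric ordering has $\nu_0=n+\frac12$. The two agree for the single real field of [5], where $2n=1$.

For $s>0$ we have

$$
\int_{-\infty}^{\infty}e^{2s\tau-4e^{2\tau+G/2}}d\tau=\frac{\Gamma(s)}{2\cdot4^{s}}\,e^{-sG/2}, \tag{13}
$$

and for $s\le 0$ the integral diverges. We put $I(s)=\int_Me^{-sG/2}dv$.

**(A)** *For $k=0$, the state (12) is normalizable if and only if $\nu_0>0$ and $I(\nu_0)<\infty$. For $k=1$ these conditions are necessary, and they are sufficient if $G$ is bounded below.*

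The flat case is (13). For $k=1$ the integrand acquires the factor $e^{6R^2}\ge1$. If $G$ is bounded below, then $6R^2\le2R^3e^{G/2}+\text{const}$, which gives sufficiency.

Suppose now that $G$ is regular, $s>0$ and $I(s)<\infty$. By (11),

$$
\operatorname{div}(e^{-2s\varphi}Y)=e^{-2s\varphi}\big(\tfrac{4n}3-2s|Y|^2\big).
$$

Completeness provides compactly supported cutoffs $\theta_j\uparrow1$ with $\epsilon_j=\sup|d\theta_j|\to0$. Let $J_j=\int\theta_j^2e^{-2s\varphi}|Y|^2dv$. Integrating the identity against $\theta_j^2$ and using the Schwarz inequality, we get

$$
\Big|2sJ_j-\tfrac{4n}3\int\theta_j^2e^{-2s\varphi}dv\Big|\le2\epsilon_j\sqrt{I(s)J_j}.
$$

So the $J_j$ are bounded, and in the limit we obtain the sum rule

$$
\int_MG^AG_A\,e^{-sG/2}dv=\frac{2n}{s}\,I(s). \tag{14}
$$

**(B)** *Let $\alpha=1$, $q=0$ and $V\ge0$ on $M$. If $n\ge2$, or if $G$ is regular, the state (12) is not normalizable for $k=0$ or $k=1$.*

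By (A), normalizability requires $I(n+\frac12)<\infty$. For regular $G$, (14) then says that the mean of $G^AG_A$ is $4n/(2n+1)<2$. But $V\ge0$ means $G^AG_A\ge3$ everywhere, a contradiction.

If $g$ has zeros, take a complex coordinate $\zeta$ transverse to the zero set at one of its smooth points. There $e^{-\nu_0G/2}\ge\text{const}\,|\zeta|^{-\nu_0}$, which is not integrable for $\nu_0=n+\frac12\ge2$. This proves (B).

The hypothesis cannot be omitted. The Polonyi model, with $K=|z|^2$ and $g=m(z+2-\sqrt3)$, has $V\ge0$ and $I(\frac32)<\infty$. For the ordering $\nu_0=1$, (14) gives the mean value $2n$, which excludes $V\ge0$ for regular models with $n=1$. Thus normalizability with the fields frozen at a vacuum does not imply normalizability when they are quantized.

## 4. Wave functions with fermions

Let $1\le p\le2n$. We denote by $\mathcal Z_p$ the Hilbert space of closed $p$-forms with finite norm (8). We denote by $\mathcal E_p\subset\mathcal Z_p$ the closure of the forms $dU$ with $U$ smooth and compactly supported. Let

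$$
\ell_p=\dim\,\mathcal Z_p/\mathcal E_p .
$$

None of these objects depends on $\alpha$.

If $U$ and $dU$ both have finite norm, then $dU\in\mathcal E_p$. Indeed, $d(\theta_jU)\to dU$ for cutoffs $\theta_j$ on the complete manifold $\mathbb R\times M$, and each $\theta_jU$ can be smoothed because $w$ is continuous.

By (10), the space of normalizable solutions is

$$
\mathcal N_p=\{\omega\in\mathcal Z_p:\ [\omega,\omega']=0\ \text{ for all }\omega'\in\mathcal E_p\}. \tag{15}
$$

**(C)** *For every $\alpha$, the dimension of $\mathcal N_p$ modulo null states is at most $\ell_p$. For all but countably many $\alpha$, we have $\dim\mathcal N_p\le\ell_p$.*

The subspace $\mathcal N_p\cap\mathcal E_p$ has codimension at most $\ell_p$ in $\mathcal N_p$. By (15) its elements are null, as exact states are in BRST theory. This gives the first assertion.

For the second, define an operator $T$ on $\mathcal E_p$ by $\langle T\omega,\omega'\rangle=\langle b,b'\rangle$. It is self-adjoint, satisfies $0\le T\le1$, and does not depend on $\alpha$. Since $[\omega,\omega']=(1+\alpha)\langle b,b'\rangle-\langle\omega,\omega'\rangle$, we find

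$$
\mathcal N_p\cap\mathcal E_p=\ker\Big(T-\frac1{1+\alpha}\Big). \tag{16}
$$

Eigenvectors with different eigenvalues are orthogonal, and $\mathcal E_p$ is separable. So (16) is non-zero for at most countably many $\alpha$, which proves (C).

It remains to estimate $\ell_p$. The answer depends on the sign of $\nu_p$.

**(D)** *Let $\nu_p\le0$, and let either $k=0$ or $G$ be bounded below. Then $\ell_p=0$.*

For $s\ge0$ let $\sigma_{(s)}(\tau)=\sigma(\tau-s)$. We have

$$
\dot w=4e^{2\tau+G/2}-4\sqrt k\,e^{4\tau/3}-\nu_p .
$$

Under our hypotheses, the negative part of $\dot w$ has a $\tau$-integral that is bounded uniformly on $M$. Hence $w(\tau+s)\ge w(\tau)-C$ and $\|\sigma_{(s)}\|\le e^C\|\sigma\|$. Also $w(\tau+s)\to\infty$ as $s\to\infty$ almost everywhere on $M$. By dominated convergence, $\|\sigma_{(s)}\|\to0$.

For $\omega\in\mathcal Z_p$, the equation $\dot b=da$ gives

$$
\omega-\omega_{(s)}=d\int_0^sa_{(s')}\,ds' . \tag{17}
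$$

The integral has finite norm, so the left side lies in $\mathcal E_p$. Letting $s\to\infty$, we obtain $\omega\in\mathcal E_p$, which proves (D).

For $\nu_p>0$ the topology of $M$ enters. We call a regular $G$ *confining* if the sets $\{G\le\text{const}\}$ are compact and

$$
|\nabla\nabla G|/|\nabla G|^2\to0\quad\text{at infinity.} \tag{18}
$$

Examples on $\mathbb C^n$ are $G=\sum|z^A|^2+\operatorname{Re}(B_{AB}z^Az^B)$ with $\|B\|<1$, and every regular Kähler function that coincides with one of these outside a compact set.

By (11) and (18), $|Y|\to\infty$ at infinity. Let $X=Y/|Y|^2$ and $\epsilon>0$. For large $\varphi_1$ we have $|Y|\ge1$ and $|\nabla X|\le\epsilon$ on the region $E=\{\varphi\ge\varphi_1\}$. The flow of $X$ identifies $E$ with $\Sigma\times[0,\infty)$, where $\Sigma=\{\varphi=\varphi_1\}$ is compact and the second coordinate is $r=\varphi-\varphi_1$. Over an interval $\Delta r$, the flow changes lengths by at most a factor $e^{\epsilon\Delta r}$. It changes the volume density $J$ by at most a factor $e^{2n\epsilon\Delta r}$. Since $\epsilon$ is arbitrary, $I(s)<\infty$ for all $s>0$.

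**(E)** *Let $G$ be confining, $\nu_p>0$, and $k=0$ or $1$. Then $\ell_p\le\dim H^p(M)$, where $H^p(M)$ is the de Rham cohomology.*

Every class in $\mathcal Z_p/\mathcal E_p$ has a representative $\omega$ orthogonal to $\mathcal E_p$ in the product (8). This form is closed and coclosed for the weighted Riemannian metric, so it is smooth by elliptic regularity. It is enough to show that if its class in $H^p(\mathbb R\times M)=H^p(M)$ vanishes, then $\omega=dU$ with $\|U\|<\infty$. We write $\nu=\nu_p$ and construct $U$ in two steps.

First we integrate along the scale factor. In the variable $t=\tau+\varphi$,

$$
w=2e^{2t}-3\sqrt k\,e^{4(t-\varphi)/3}-\nu t+\nu\varphi .
$$

Since $\varphi$ is bounded below, there is a $t_1\ge1$ such that, uniformly on $M$:

- $\partial_tw\ge\nu/2$ for $t\ge t_1$;
- $\partial_tw\le-\nu/2$ for $t\le-t_1$;
- $|w-\nu\varphi|\le C$ for $|t|\le t_1$.

It follows that

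$$
w(t)-w(t')\ge\tfrac\nu2|t-t'|-C \tag{19}
$$

whenever $t'$ lies in the smallest interval containing $t$ and $[0,1]$. Here $C$ denotes various constants. We also obtain

$$
\int e^{-2w}dt\le Ce^{-2\nu\varphi},\qquad e^{-2\nu\varphi}\le Ce^{-2w}\quad(0\le t\le1). \tag{20}
$$

In these coordinates $\omega=dt\wedge a+\tilde b$, with $\tilde b=b-d\varphi\wedge a$. Because $\omega$ is closed,

$$
\omega=dU_1+\beta,\qquad U_1=\int_0^1dt_0\int_{t_0}^ta\,dt',\qquad\beta=\int_0^1\tilde b(t_0)\,dt_0 . \tag{21}
$$

By (19),

$$
e^{-w(t)}|U_1(t)|\le C\int e^{-\nu|t-t'|/2}\,e^{-w(t')}|a(t')|\,dt',
$$

so Young's inequality gives $\|U_1\|\le C\|a\|$. The form $\beta$ lives on $M$, and by the second inequality in (20),

$$
\int_Me^{-2\nu\varphi}\frac{|\beta|^2}{(1+|Y|)^2}\,dv\le C\|\omega\|^2 . \tag{22}
$$

Next we integrate along $X$, choosing $\epsilon<\nu/(3n)$. As the class of $\omega$ vanishes, $\beta=d\zeta_0$ for a smooth form $\zeta_0$ on $M$. We put $\zeta=\zeta_0$ outside $E$ and

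$$
\zeta=\zeta_0|_\Sigma+\int_0^r\iota_X\beta\;dr'\quad\text{on }E=\Sigma\times[0,\infty).
$$

The tangential parts agree on $\Sigma$, so $d\zeta=\beta$ on all of $M$ in the sense of distributions.

Along a flow line let $F=e^{-\nu r}J^{1/2}|\zeta|$ and $F_1=e^{-\nu r}J^{1/2}|\iota_X\beta|$. With $\nu'=\nu-3n\epsilon>0$, the bounds on the flow give

$$
F(r)\le e^{-\nu'r}F(0)+\int_0^re^{-\nu'(r-r')}F_1(r')\,dr' .
$$

Since $|\iota_X\beta|\le|\beta|/|Y|$, (22) shows that $F_1$ is square integrable on $\Sigma\times[0,\infty)$. By Young's inequality so is $F$, and hence $\int_M e^{-2\nu\varphi}|\zeta|^2dv<\infty$. The first inequality in (20) now gives $\|\zeta\|<\infty$. Thus $U=U_1+\zeta$ has the required properties, and (E) is proved.

Statements (A), (C), (D) and (E) together give our main result.

**(F)** *Let $G$ be confining, $\nu_0>0$, and $k=0$ or $1$. Then (12) is normalizable. For every $\alpha$, including $\alpha=1$, the normalizable states of all sectors form, modulo null states, a space of dimension at most*

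$$
\sum_{0\le p<\nu_0}\dim H^p(M). \tag{23}
$$

*For all but countably many $\alpha$, the same bound holds with the null states included. In particular, if $M$ is contractible, (12) is the unique normalizable state in these two senses.*

*For $k=0$ and $\nu_0=1$, no condition on $G$ or on the topology is needed: in the same two senses, (12) is the only possible normalizable state, and it is normalizable exactly when $I(1)<\infty$.*

The last part follows because $\nu_p\le0$ for all $p\ge1$ when $\nu_0=1$.

One may also keep $\alpha$ at its supergravity value and vary the ordering.

**(G)** *Let $k=0$, and fix $G$ and $\alpha$. For all but countably many $q$, we have $\mathcal N_p=0$ in every sector with $\nu_p<0$.*

Fix $p$, write $\nu=\nu_p<0$, and let $0\ne\omega\in\mathcal N_p$. Now $\dot w\ge|\nu|$, so $\|\sigma_{(s)}\|\le e^{-|\nu|s}\|\sigma\|$. By (17), $\omega=dU$, where $U=\int_0^\infty a_{(s)}ds$ has finite norm. Since $a=\lim_{s\to0}(U-U_{(s)})/s$ in norm,

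$$
\operatorname{Re}\langle a,U\rangle\ge|\nu|\,\|U\|^2>0 . \tag{24}
$$

Let a hat denote multiplication by $e^{-w}$, and let $(\cdot,\cdot)$ be the unweighted $L^2$ product. Take two solutions $\omega,\omega'$ belonging to values $\nu\ne\nu'$, and put $\kappa=\nu'-\nu$. In the equation (15) for $\omega$ we may use the test form $d(e^{\kappa\tau}U')$. In the equation for $\omega'$ we may use $d(e^{-\kappa\tau}U)$. This gives

$$
\alpha(\hat b,\hat b')=(\hat a,\hat a'+\kappa\hat U'),\qquad\alpha(\hat b,\hat b')=(\hat a-\kappa\hat U,\hat a').
$$

Subtracting, we get $(\hat a,\hat U')+(\hat U,\hat a')=0$.

The left side is a bounded Hermitian form $Q$ on the pairs $v=(\hat U,\hat a)$, and by (24) we can normalize $Q(v,v)=1$. For different values of $\nu$ we then have $1=Q(v,v-v')\le\|Q\|\,\|v\|\,\|v-v'\|$. Thus the pairs with $\|v\|\le L$ are uniformly separated. In a separable space there are only countably many of them for each integer $L$, which proves (G).

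The proofs of (C), (D) and (G) do not use the complex structure. They also apply to the single real field of [5] when its superpotential is positive, with $\alpha^{-1}$ multiplying the kinetic term of the field.

## 5. Exact wave functions and supersymmetry breaking

We first show that the bound (23) is attained. Take $G=\frac12\sum(z^A+\bar z^A)^2$, with the axions $y^A=\operatorname{Im}z^A$ periodic. This function is confining, and $\dim H^p(M)=\binom np$. The forms

$$
\omega=dy^{A_1}\wedge\dots\wedge dy^{A_p} \tag{25}
$$

are constant and satisfy $\iota_Y\omega=0$, so they solve (7) for every $\alpha$ and for $k=0,1$. For $p<\nu_0$ they are normalizable by the estimate used in (A), and the product (9) is positive on their span. For $q=0$ this gives $2^n$ states.

We turn to the exceptional values of $\alpha$. Let $k=0$, let $G$ be regular, and let $\beta$ be a $p$-form on $M$ with

$$
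d\beta=0,\qquad\delta\beta=0,\qquad\mathcal L_Y\beta=\mu\beta,\quad\mu>0 .
$$

Consider

$$
\omega=e^{\alpha\mu\tau}\big(\beta+\alpha\,d\tau\wedge\iota_Y\beta\big). \tag{26}
$$

It is closed, because $d\iota_Y\beta=\mu\beta$. As $Y$ is a gradient, $\delta\iota_Y\beta=-\iota_Y\delta\beta=0$. Together with $\iota_Ya=0$, this gives the last equation of (7).

For $k=0$ we have $\dot W=2W$ and $\nabla W=2WY$. Therefore

$$
\partial_\tau(e^{-2w}a)=(2\nu_p+\alpha\mu-4W)e^{-2w}a,\qquad\alpha\,\delta(e^{-2w}b)=4We^{-2w}a .
$$

The terms containing $W$ cancel in the sum. So (26) solves all the constraints when

$$
\alpha\mu=-2\nu_p . \tag{27}
$$

By (13), its squared norm is then a constant times

$$
\int_Me^{-|\nu_p|G/2}\big(|\beta|^2+\alpha^2|\iota_Y\beta|^2\big)dv . \tag{28}
$$

If $\beta\neq0$ is covariantly constant, the sum rule (14) shows that (28) is finite exactly when $I(|\nu_p|)<\infty$. By (C) and (D), all normalizable states of the form (26) are null. They are normalized with the density $\psi^\dagger\psi$, and not with (9).

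The choice $\beta=\Omega^j$ is available for every Kähler function, and by (11) it has $\mu=4j/3$. Hence *every* confining model has additional normalizable states at

$$
\alpha=\frac{3(2j-\nu_0)}{2j},\qquad\frac{\nu_0}2<j\le n . \tag{29}
$$

The exceptional set in (F) is therefore never empty for $k=0$ and $q=0$. At $\alpha=1$, (29) gives the exceptional orderings $\nu_0=4j/3$ in (G).

The exceptional set can be infinite. For $G=\sum|z^A|^2$, take $\beta=*dP$, where $P$ is a homogeneous harmonic polynomial of degree $l\ge1$ on $\mathbb R^{2n}$. Then $p=2n-1$ and $\mu=\frac23(l+2n-2)$. For $\nu_0<2n-1$ we obtain normalizable states at

$$
\alpha=\frac{3(2n-1-\nu_0)}{l+2n-2}. \tag{30}
$$

With the ordering $\nu_0=1$ and $n\ge2$, the value $\alpha=1$ occurs for $l=4n-4$. Thus canonical supergravity with two fields and a constant superpotential has at least 25 normalizable states besides that of [4].

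Finally, we construct a normalizable state in a model where (B) forbids (12). Let $k=0$, $\alpha=1$, $q=0$ and $n=7$. We take one field $z^0=x+iy$ and six moduli with $\rho_A=z^A+\bar z^A>0$ and periodic imaginary parts. We choose

$$
K=|z^0|^2+\sum_{A=1}^6u(\rho_A),\qquad u(\rho)=-\frac9{16}\log\rho+\frac3{32\rho^2},\qquad g=m\,e^{-(z^0)^2/4}, \tag{31}
$$

with $m>0$. The metric is positive and complete, since $u''=9(1+\rho^2)/(16\rho^4)$ and $\int\sqrt{u''}\,d\rho$ diverges at both ends. A direct calculation gives

$$
|G_0|^2=\frac{x^2+9y^2}4,\qquad\frac{u'^2}{u''}=\frac12+\frac{(\rho^2-1)^2}{16\rho^2(1+\rho^2)} .
$$

The six terms $\frac12$ cancel the $-3$ in (4), and we are left with

$$
V=e^G\left[\frac{x^2+9y^2}4+\sum_{A=1}^6\frac{(\rho_A^2-1)^2}{16\rho_A^2(1+\rho_A^2)}\right]\ge0 . \tag{32}
$$

The global minimum $V=0$ lies at $z^0=0$, $\rho_A=1$, with the six axions as flat directions. There $G^AG_A=3$, so supersymmetry is broken. The gravitino mass $m_{3/2}=e^{G/2}$ is proportional to the free constant $m$.

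Let $\Omega_1$ be the Kähler form of the six moduli, and take

$$
\beta=dx\wedge\Omega_1^5,\qquad p=11,\qquad\nu_{11}=-\tfrac72 .
$$

This form is covariantly constant. On the $z^0$ plane $Y=\frac x3\partial_x+y\partial_y$, so $\mu=\frac13+5\cdot\frac43=7$, and (27) holds with $\alpha=1$.

The integral $I(\frac72)$ is the product of a convergent Gaussian integral and six factors proportional to $\int_0^\infty u''e^{-7u/4}d\rho$. The last integrand vanishes faster than any power at $\rho=0$ and behaves as $\rho^{-65/64}$ at infinity. Hence $I(\frac72)<\infty$, and

$$
\omega=R^{21/2}\big(\beta+d\tau\wedge\iota_Y\beta\big) \tag{33}
$$

is an exact normalizable solution. It defines the probability distribution

$$
d\mathcal P=C\,R^{19/2}\,e^{-4R^3e^{G/2}}\big(|\beta|^2+|\iota_Y\beta|^2\big)\,dR\,dv \tag{34}
$$

for the scale factor and all the scalar fields together.

As a check, (33) must be null. We have $|\iota_Y\beta|^2/|\beta|^2=x^2/12+\frac56|Y_1|^2$, where $Y_1$ is the part of $Y$ along the moduli. With the weight $e^{-7G/4}$, the mean of $x^2$ is $\frac47$, and by (14) the mean of $|Y_1|^2$ is $\frac87$. The mean of the ratio is $\frac1{21}+\frac{20}{21}=1$, so $[\omega,\omega]=0$, as required.

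## 6. Conclusions

When the scalar fields are quantized, the normalizability of the bosonic wave function of the flat model is decided by the integral of $e^{-\nu_0G/2}$. With symmetric ordering this integral diverges in every complete supergravity model with $n\ge2$ and $V\ge0$. In confining models the number of normalizable states modulo null ones obeys the sharp topological bound (23), and the null states respect the same bound except at countably many values of $\alpha$. The solution (33) shows that a square-integrable wave function is nevertheless compatible with $V\geq0$ and supersymmetry breaking at zero vacuum energy. It is null in the indefinite product, and it is spread over the Kähler manifold rather than localized at the vacuum.

Two questions remain open. We have not computed $\ell_p$ in the sectors $0<p<\nu_0$ for non-confining $G$. Also, for a given supergravity model and a given ordering, (16) reduces the existence of cohomologically trivial states to whether $\frac12$ is an eigenvalue of $T$, and we have no general method to decide this.
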